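\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\begin{document}
\title{A Complete Complexity Dichotomy for Public Goods Games on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine, for every best-response pattern, the complexity of deciding whether a public goods game on an undirected graph has a non-trivial pure Nash equilibrium. The problem is in P if the pattern is monotone or alternating, and is NP-hard otherwise. Such a classification was known only for finite patterns, and under Turing reductions [Gilboa, 2024]. Ours uses many-one reductions, holds on graphs of bounded degree, and fully settles a question of [Papadimitriou and Peng, 2021]. We also consider agents who may be indifferent between their actions. For each finite pattern of this kind, either every graph has a pure Nash equilibrium or deciding whether one exists is NP-complete.
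\end{abstract}

\section{Introduction}
Someone who gets vaccinated, or who maintains a piece of shared software, pays a private cost for a benefit that spreads to others. Whether the cost is worth paying depends on how many of those others already contribute. Public goods games on graphs \cite{BK} model this by placing the agents on the nodes of an undirected graph, where each of them chooses whether to be \emph{productive}. We study the \emph{fully homogeneous} game, in which all agents have the same utility function, determined by their own action and by their number of productive neighbors. Except in Section~\ref{sec_nonstrict}, the game is also \emph{strict}, so the two actions never tie. It is then described by a Best-Response Pattern $T:\mathbb N\to\{0,1\}$, where $T[k]$ is the preferred action of an agent with $k$ productive neighbors \cite{GN}.

\vspace{0.1in}
\noindent
{\bf Equilibrium decision problem:} The pattern $T$ is fixed. Given a graph $G=(V,E)$, decide whether some $s:V\to\{0,1\}$, not identically $0$, satisfies
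\[s(v)=T\Big[\sum_{u\in N(v)}s(u)\Big]\qquad\text{for all }v\in V.\]

Papadimitriou and Peng \cite{PP} classified all patterns for the existence of a pure equilibrium in directed graphs, and asked about undirected graphs. There, the problem is known to be easy for monotone patterns \cite{BK,GN,KS} and for alternating ones \cite{PP}. Gilboa and Nisan \cite{GN} found the first hard patterns, among them all finite non-monotone patterns that begin with $0$ or with $1,1$. (A pattern is \emph{finite} if it has finitely many 1's.) Klimm and Stahlberg \cite{KS} showed hardness of the patterns $[1,0,\dots,0,1,0,0,\dots]$. Concurrently, Gilboa \cite{Gil} proved that every finite non-monotone pattern is NP-complete under Turing reductions. For infinite patterns, hardness was known only for special families, such as the patterns that begin with $1,0,1,0,0,0,0$ \cite{Gil}. Their classification is the first open problem of \cite{Gil}.

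We solve this problem by showing that the known easy patterns are the only ones, unless $\mathrm{P}=\mathrm{NP}$.

\vspace{0.1in}
\noindent
{\bf Theorem:} For every Best-Response Pattern that is neither monotone nor alternating, the equilibrium decision problem is NP-hard under many-one reductions.
\vspace{0.1in}

The proof also locates, within a factor of 8, the degree at which hardness sets in. Let $t$ be the first index for which $T[0],\dots,T[t]$ is neither monotone nor alternating. The problem is in P on graphs of maximum degree less than $t$, and is NP-complete on graphs of maximum degree at most $8t$. On the latter graphs it has no $2^{o(|V|)}$-time algorithm, assuming the Exponential Time Hypothesis (ETH).

The second open problem of \cite{Gil} concerns non-strict games, where an entry of the pattern may be $*$, meaning that both actions are best responses. These games are known to be hard when the utility function is part of the input \cite{YW}. We obtain a dichotomy for fixed patterns.

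\vspace{0.1in}
\noindent
{\bf Theorem:} Fix a non-strict pattern with two consecutive 0's, for example one that is eventually 0. Either every graph has a pure Nash equilibrium, or deciding whether one exists is NP-hard.
\vspace{0.1in}

This answers the second problem only in part. We have no general explicit criterion for which alternative holds. We also do not cover non-strict patterns without consecutive 0's, or non-trivial equilibria of non-strict patterns with $T[0]\ne1$. Existence questions in the non-strict model can be delicate. Whether $[1,*,0,1,*,0,\dots]$ always admits an equilibrium is a case of a problem of Caro and Jacobson \cite{CJ}.

Equilibria are $(\sigma,\rho)$-dominating sets in the sense of Telle \cite{Tel}, with $\sigma\cup\rho=\mathbb N$. The classical hardness results for finite $\sigma$ and $\rho$, and for $\sigma=\{0\}$ \cite{HKT}, therefore give no hard strict pattern.

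Our proof does not reduce patterns to one another, as \cite{GN,Gil} do. It gives a single reduction, built on a gadget that keeps a node unproductive without adding to its count of productive neighbors. Such a node can inspect any set of nodes without influencing them. Several ingredients come from earlier work. Replicated nodes appear in \cite{GN}. Connecting nodes that must be unproductive appear in \cite{GN,Gil}, and triangles with pendant nodes in \cite{Gil}. Shifting a pattern by permanent producers, so that a few of its entries express a clause, is the method of \cite{PP}. The new parts are the construction of the gadget for all patterns, and a way to rule out unwanted equilibria when $T[0]=0$ without a Turing reduction.

Section~\ref{sec_model} fixes notation and recalls the easy cases. Section~\ref{sec_force} constructs the gadget, Section~\ref{sec_hard} gives the reduction, and Section~\ref{sec_nonstrict} treats non-strict games.

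\section{Model and Definitions}
\label{sec_model}
All graphs are finite, simple and undirected, and $\mathbb N$ includes $0$. For an assignment $s:V\to\{0,1\}$ and a set $X\subseteq V$, let $s(X)=\sum_{v\in X}s(v)$. The \emph{count} of a node $v$ is $s(N(v))$. When the assignment is understood, we write $v$ for $s(v)$.

\begin{definition}
A Best-Response Pattern (BRP) is a function $T:\mathbb N\to\{0,1\}$. A node $v$ is \emph{stable} if $s(v)=T[s(N(v))]$. An assignment under which all nodes are stable is a pure Nash equilibrium (PNE). It is non-trivial (an NTPNE) if some node is assigned 1. The problem NTPNE($T$) asks whether a given graph has an NTPNE.
\end{definition}

\begin{definition}
A BRP $T$ is \emph{monotone} if it is non-increasing or non-decreasing, and \emph{alternating} if $T[k]\neq T[k+1]$ for all $k$. It is \emph{irregular} if it is neither. For an irregular $T$, let $a$, $b$ and $d$ be the smallest indices such that
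\[
(T[a],T[a+1])=(0,1),\qquad T[b]=T[b+1],\qquad (T[d],T[d+1])=(1,0),
\]
and let $t=\max\{a,b,d\}+1$.
\end{definition}

Thus $t\geq 3$ is the first index for which $T[0],\dots,T[t]$ is neither monotone nor alternating. Note that $T[0]=1$ implies $a\geq1$, and $T[0]=0$ implies $d\geq1$.

To \emph{join} two sets of nodes is to add all edges between them. To give a node $k$ \emph{leaves} is to add $k$ new nodes that are adjacent only to it. Nodes with the same neighborhood are \emph{twins}. Twins have the same count, so stable twins have the same value.

The next lemma collects the known easy cases \cite{BK,KS,PP,Sut}, with their short proofs.

\begin{lemma}
\label{lem_easy}
If $T$ is monotone or alternating, then NTPNE($T$) is in P. If in addition $T[0]=1$, then every graph has a PNE.
\end{lemma}

\begin{proof}
Constant patterns are trivial. Suppose that $T[j]=1$ exactly when $j<k$, where $k\geq1$. Choose a set $S$ of productive nodes that minimizes $2e(S)-(2k-1)|S|$, where $e(S)$ is the number of edges inside $S$. Adding a node of count $j$ changes this quantity by $2(j-k)+1$, so $S$ is a PNE.

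Suppose that $T[j]=1$ exactly when $j\geq k$. The productive nodes of an NTPNE induce a subgraph of minimum degree at least $k$. The union of all such subgraphs, the $k$-core, is a PNE. So an NTPNE exists if and only if the $k$-core is non-empty.

If $T$ is alternating, the PNEs are the solutions of $(A+I)s=T[0]\cdot\mathbf 1$ over $\mathrm{GF}(2)$, where $A$ is the adjacency matrix, and Gaussian elimination applies. If $(A+I)x=0$, then $\mathbf 1^{\top}x=x^{\top}(A+I)x=0$. Hence $\mathbf 1$ is in the image of the symmetric matrix $A+I$, and a solution exists.
\end{proof}

For an irregular $T$, the prefix $T[0],\dots,T[t-1]$ extends to a monotone or alternating pattern. So NTPNE($T$) is in P on graphs of maximum degree less than $t$. The problem is in NP on every class of graphs of bounded degree. It is in NP on all graphs whenever $T[k]$ is computable in time polynomial in $k$. It therefore remains to prove hardness.

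\section{The Force-0-Gadget}
\label{sec_force}
This section constructs the gadget on which the reduction rests. Throughout, $T$ is irregular.

\begin{definition}
Let $F$ be a graph with a non-empty set of pairwise twin nodes, called \emph{ports}. An assignment to $F$ is \emph{admissible} if all ports have the same value and all other nodes are stable. We call $F$ a \emph{Force-0-Gadget} if:
\begin{enumerate}
\item[(F1)] an admissible assignment exists;
\item[(F2)] in every admissible assignment, the ports and all their neighbors are assigned 0;
\item[(F3)] if $T[0]=0$, then the only admissible assignment is all-zero.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm_force}
Every irregular BRP has a Force-0-Gadget with at most $t$ ports and maximum degree at most $2t$.
\end{theorem}

The construction depends on the first two entries of $T$, since they determine how a stable leaf behaves. It is always 0 if $T$ begins with $0,0$, and always 1 if $T$ begins with $1,1$. It copies its neighbor if $T$ begins with $0,1$, and negates its neighbor if $T$ begins with $1,0$.

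\subsection{Patterns Beginning with 0}

\begin{lemma}
\label{lem_flat}
If $T[0]=0$, then $T$ has a Force-0-Gadget.
\end{lemma}

\begin{proof}
The all-zero assignment is admissible in any graph, so it suffices to prove (F3). In each case below we consider an admissible assignment, and $u$ denotes the value of the ports.

Case 1: $T[1]=0$. Take $d$ ports, a set $Y$ of $d$ nodes, and a node $z$. Join $Y$ to $z$ and to the ports. The nodes of $Y$ are twins, so they have a common value $y$. Then $z=T[dy]=y$, and hence $y=T[du+y]$. Since $T[1]=T[d+1]=0$, we cannot have $y=1$. So $y=z=0$, and $0=T[du]=u$.

Case 2: $T[1]=1$ and $T[b]=T[b+1]=0$. Take a single port $u$, adjacent to a node $y$ that has $b$ leaves. The leaves copy $y$, so $y=T[by+u]$. This rules out $y=1$. So $y$ and its leaves are 0, and $0=T[u]=u$.

Case 3: $T[1]=1$ and $T[b]=T[b+1]=1$. Take a single port $u$, a node $y$ adjacent to it, a set $Z$ of $b$ nodes, and a set $W$ of $d$ nodes. Join $Z$ to $y$ and to $W$. The nodes of $Z$ are twins, with a common value $z$, and every node of $W$ has value $T[bz]=z$. Hence $z=T[dz+y]$. If $y=1$, this fails for both values of $z$, because $T[1]=1$ and $T[d+1]=0$. So $y=0$, and stability of $y$ gives $T[bz+u]=0$. Since $T[1]=T[b]=T[b+1]=1$, we get $z=u=0$.
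\end{proof}

\subsection{Patterns Beginning with 1}

Here (F3) is vacuous, and one port will suffice. We first handle the patterns that begin with $1,0$ and have two consecutive 0's.

\begin{lemma}
\label{lem_triangle}
Suppose that $T[0]=1$, $T[1]=0$, and $T[c]=T[c+1]=0$ for some $c$. Then $T$ has a Force-0-Gadget with one port.
\end{lemma}

\begin{proof}
A \emph{tie node} is a node with $a$ leaves and exactly two other neighbors. If a tie node and its leaves are stable, then those two neighbors have equal values. Indeed, if they differ, the tie node has count $1$ when it is productive and count $a+1$ when it is not, whereas $T[1]=0$ and $T[a+1]=1$.

Take a port $u$, adjacent to a node $y$ that has $a$ leaves. Add $\lfloor c/2\rfloor$ triangles, each consisting of $y$ and two new tie nodes. If $c$ is odd, add one more tie node $z$, adjacent to $u$ and $y$. In an admissible assignment, all nodes of these $\lfloor c/2\rfloor$ triangles equal $y$, and if $c$ is odd then also $u=y$.

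Suppose that $y=1$. Its leaves are 0, so its count is $c+u$ if $c$ is even, and $c+z$ if $c$ is odd. In both cases $y$ is unstable. Therefore $y=0$, and its leaves are 1. If $c$ is even, the count of $y$ is $a+u$, which forces $u=0$. If $c$ is odd, then $u=0$ and the count of $y$ is $a+z$, which forces $z=0$. This proves (F2).

For (F1), assign 1 to all leaves and 0 to the port, to $y$ and to the tie nodes. The leaves have count 0, while $y$ and the tie nodes have count $a$.
\end{proof}

For the remaining patterns we use an intermediate gadget.

\begin{definition}
A \emph{Guard Gadget} is a graph $R$ with a node $y$ such that the following holds when $y$ is joined to one new node $z$. There is an assignment in which all nodes of $R$ are stable, and every such assignment has $y=1$ and $z=0$.
\end{definition}

\begin{lemma}
\label{lem_guard}
If $T[0]=1$ and $T$ has a Guard Gadget, then $T$ has a Force-0-Gadget with one port.
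\end{lemma}

\begin{proof}
Join a new node $z$ to the node $y$ of the Guard Gadget and to a port $u$, and give $z$ exactly $a-1$ leaves. The nodes of the Guard Gadget can all be stable, and when they are, $y=1$ and $z=0$. The leaves of $z$ are then stable exactly when they are all 1, which gives $z$ the count $a+u$. So $z$ is stable exactly when $u=0$.
\end{proof}

\begin{lemma}
\label{lem_guard_exists}
If $T[0]=T[b]=T[b+1]=1$, then $T$ has a Guard Gadget.
\end{lemma}

\begin{proof}
Case 1: $T[1]=0$. Let $R$ consist of $y$ and $b$ leaves, which are stable exactly when they negate $y$. If $y=0$, its count is $b+z$, so it is unstable. If $y=1$, its count is $z$, so it is stable exactly when $z=0$.

Case 2: $T[1]=1$. Join $y$ to $d$ new nodes, and give each of them $a$ leaves. The leaves are stable exactly when they are 1. Each of the $d$ nodes then has count $a+y$, and is stable exactly when it equals $y$. So $y$ has count $dy+z$. If $y=0$ it is unstable, as $T[0]=T[1]=1$. If $y=1$ it is stable exactly when $z=0$.
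\end{proof}

\begin{proof}(Theorem \ref{thm_force})
If $T[0]=0$, use Lemma~\ref{lem_flat}. If $T[0]=T[b]=1$, use Lemmas~\ref{lem_guard} and~\ref{lem_guard_exists}. Otherwise $T[0]=1$ and $T[b]=0$. Then $b>0$, so $T[1]=0$, and Lemma~\ref{lem_triangle} applies with $c=b$. Each gadget has $1$ or $d$ ports. The degrees are at most $a+b+1\le 2t$ in the gadget of Lemma~\ref{lem_triangle}, and at most $t$ in the others.
\end{proof}

\section{Hardness of All Irregular Patterns}
\label{sec_hard}
We now prove the main result, which together with Lemma~\ref{lem_easy} classifies all patterns.

\begin{theorem}
\label{thm_main}
Let $T$ be an irregular BRP. On graphs of maximum degree at most $8t$, NTPNE($T$) is NP-complete under many-one reductions. Assuming ETH, it cannot be solved on such graphs in time $2^{o(n)}$, where $n$ is the number of nodes.
\end{theorem}

We reduce from ONE-IN-THREE 3SAT, which is NP-complete \cite{Sch}. An instance is a list of clauses of three literals each, and the question is whether some truth assignment makes exactly one literal true in every clause. We first show that the Force-0-Gadget lets us impose side conditions on the equilibria of a graph. We then use these conditions to encode variables and clauses.

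\subsection{Tests}

\begin{definition}
A \emph{system} is a non-empty graph $B$ with a list of subsets of its nodes, called \emph{tests}. The \emph{count} of a test $X$ under an assignment $s$ is $s(X)$, and the test \emph{passes} if $T[s(X)]=0$. A \emph{solution} is a PNE of $B$ under which all tests pass.
\end{definition}

The \emph{realization} of a system is the graph obtained from $B$ by adding, for each test $X$, a new copy of the Force-0-Gadget whose ports are joined to $X$.

\begin{lemma}
\label{lem_tests}
The realization of a system has an NTPNE if and only if the system has a solution that is not all-zero.
\end{lemma}

\begin{proof}
Consider a PNE $s$ of the realization. The ports of each copy are still twins, and its other nodes have no neighbors outside the copy. So $s$ is admissible on each copy. By (F2) all ports are 0, and hence $s$ restricts to a PNE of $B$. Again by (F2), a port joined to $X$ has count $s(X)$. Since it is stable and assigned 0, the test $X$ passes. So $s$ restricts to a solution.

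Suppose that $s$ is non-trivial. If $T[0]=0$, then by (F3) its productive nodes all lie in $B$. If $T[0]=1$, then no PNE of $B$ is all-zero. In both cases the solution is not all-zero.

Conversely, extend a solution by an admissible assignment on each copy, using (F1). By (F2) the counts in $B$ do not change, and every port is stable because its test passes.
\end{proof}

A test can be shifted along the pattern by including productive nodes in it. The next gadget supplies these nodes.

\begin{lemma}
\label{lem_battery}
There are arbitrarily large systems, called \emph{Batteries}, whose solutions are exactly the all-ones assignment and, if $T[0]=0$, the all-zero assignment. Each node of a Battery has degree at most $d$ and lies in at most four of its tests.
\end{lemma}

\begin{proof}
If $T[0]=1$, take isolated nodes and no tests. If $T[0]=0$, take a sequence of disjoint copies of the complete bipartite graph $K_{d,d}$. In a PNE of one copy, each side has a common value, say $y$ and $z$, and $y=T[dz]=z$. Both constant assignments are PNEs of the copy.

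For every two consecutive copies add two tests. One consists of $d$ nodes of the first copy and one node of the second, and in the other the roles are exchanged. If the two copies have different values, one of the tests has count $d$ and fails. If they have the same value, both tests have count $0$ or $d+1$ and pass.
\end{proof}

We write a test as the sum of its nodes. If $g$ is a Battery, the term $kg$ in a test stands for $k$ nodes of $g$ that have so far been used only in the Battery's own tests. We also write $g$ for the common value of its nodes, so that the expression for a test evaluates to its count. The number of nodes drawn from any one Battery will be bounded in terms of $t$, and we take all Batteries to be of a sufficiently large constant size.

\subsection{Variables and Clauses}

\textit{Variable Gadget}: This system consists of a Battery $g$ and a disjoint clique on the $d+2$ nodes $x,\bar x,h_1,\dots,h_d$, with the tests
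\begin{enumerate}
\item[(V1)] $dg+h_i$, for $1\le i\le d$.
\end{enumerate}
If $T[0]=1$, the gadget is complete. If $T[0]=0$, we must also ensure that the clique is unproductive whenever the Battery is. For this we add:
\begin{enumerate}
\item[(V2)] the test $g+h_1+\dots+h_d$;
\item[(V3)] if $d\geq2$, the tests $g+x+\bar x+\sum_{j\neq i}h_j$ for $i=1,2$;
\item[(V4)] if $d=1$, two more Batteries $f$ and $\bar f$, the tests $f+x$ and $\bar f+\bar x$, and a third test, which is $bg+x$ if $b$ is even and $2f+(b-1)\bar f$ if $b$ is odd.
\end{enumerate}
A solution of the gadget is \emph{on} if $g=1$ and $x\neq\bar x$.

\begin{lemma}
\label{lem_variable}
Every solution of the Variable Gadget is either on or all-zero. For each of the two values of $x$, there is a solution that is on and gives $x$ that value.
\end{lemma}

\begin{proof}
Let $m$ be the number of productive clique nodes in a solution. We have $m\ne d+2$, because $T[d+1]=0$. If $0<m<d+2$, then stability gives $T[m-1]=1$ and $T[m]=0$, so $m=d+1$ by the minimality of $d$. Thus $m=d+1$ or $m=0$, and the latter requires $T[0]=0$.

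When (V4) is present, $T$ begins with $0,1,0$. Hence $b\geq2$, $T[k]=k\bmod 2$ for $k\leq b$, and $T[b+1]=b\bmod 2$. In particular, the first two tests of (V4) pass exactly when $f=x$ and $\bar f=\bar x$.

Case 1: $g=1$. Since $T[d]=1$, (V1) forces every $h_i$ to be 1. Then $m\neq0$, because either $T[0]=1$ or $d\geq1$. So $m=d+1$, exactly one of $x,\bar x$ is productive, and the solution is on.

Case 2: $g=0$. Then $T[0]=0$. Suppose that $m=d+1$, and let $w$ be the unproductive clique node. If $w\in\{x,\bar x\}$, then (V2) has count $d$ and fails. So $w=h_k$ for some $k$. If $d\geq2$, a test of (V3) with $i\neq k$ has count $d$ and fails. If $d=1$, then $x=\bar x=f=\bar f=1$. The third test of (V4) then has count $1$ if $b$ is even, and count $b+1$ if $b$ is odd, so it fails. Therefore $m=0$. If $f$ and $\bar f$ are present they are 0 as well, and the solution is all-zero.

For the second claim, choose any $x\neq\bar x$. Set $g$ and all the $h_i$ to 1, and if (V4) is present set $f=x$ and $\bar f=\bar x$. The clique nodes are stable, and the tests (V1)--(V3) have count $d+1$. The third test of (V4) has count $b$ or $b+1$ if $b$ is even, and count $2$ or $b-1$ if $b$ is odd. So all tests pass.
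\end{proof}

\textit{Clause Gadget}: Take three Variable Gadgets, with nodes $x_i,\bar x_i$ for $i=1,2,3$, and let $g$ be the Battery of the first. Write $L=x_1+x_2+x_3$ and $\bar L=\bar x_1+\bar x_2+\bar x_3$. Let $e\leq t-2$ be the largest index with $T[e]\neq T[e+2]$. It exists, since otherwise $T[0],\dots,T[t]$ would be constant or alternating. The Clause Gadget consists of three tests:
\begin{enumerate}
\item[(C1)] $dg+L$;
\item[(C2)] $(d-1)g+\bar L$ if $d\geq1$, and $(a-1)g+L$ if $d=0$;
\item[(C3)] $eg+\bar L$ if $T[e]=1$, \ $(e-1)g+L$ if $T[e]=0$ and $e\geq1$, \ and $x_1+x_2$ if $T[e]=0$ and $e=0$.
\end{enumerate}
The test (C2) is well defined, because $d=0$ implies $T[0]=1$ and so $a\geq1$.

\begin{lemma}
\label{lem_clause}
If the three Variable Gadgets are on, then (C1)--(C3) all pass if and only if exactly one of $x_1,x_2,x_3$ is assigned 1.
\end{lemma}

\begin{proof}
We have $g=1$ and $\bar L=3-L$. The test (C1) passes when $L=1$, with count $d+1$, and fails when $L=0$, with count $d$. The test (C2) passes when $L=1$, with count $d+1$ or $a$, and fails when $L=2$, with count $d$ or $a+1$.

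It remains to show that (C3) passes when $L=1$ and fails when $L=3$. In its first form the respective counts are $e+2$ and $e$, and in its second form they are $e$ and $e+2$, as required. In the third form $T[0]=0$ and $T[2]=1$, and $T[k]=T[k+2]$ for $1\le k\le t-2$ by the choice of $e$. If $T[1]$ were 1, the prefix $T[0],\dots,T[t]$ would be $0,1,\dots,1$, which is monotone. So $T[1]=0$. The count is at most 1 when $L=1$, and is 2 when $L=3$, again as required.
\end{proof}

With both gadgets in hand, we can give the reduction.

\begin{proof}(Theorem \ref{thm_main})
Consider an instance of ONE-IN-THREE 3SAT with $M\geq1$ clauses. Take a separate Variable Gadget for each of the $3M$ occurrences of literals. Its node $x$ will represent the truth value of that literal. Arrange the gadgets in a sequence, and add the following tests.
\begin{enumerate}
\item For every two consecutive gadgets, with Batteries $g$ and $g'$, add $dg+g'$ and $dg'+g$.
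\item For every two consecutive occurrences of the same variable, let $x,\bar x,g$ belong to the first gadget and $x',\bar x'$ to the second. If the two literals are equal, add $dg+x+\bar x'$ and $dg+\bar x+x'$. If they are opposite, add the same tests with $x'$ and $\bar x'$ exchanged.
\item For every clause, add a Clause Gadget on the gadgets of its three literals.
\end{enumerate}
Let $G$ be the realization of this system.

The two tests of item 1 have count $d+1$ if both gadgets are on. If one gadget is on and the other is all-zero, one of the tests has count $d$ and fails. Next, consider item 2 for equal literals, with both gadgets on. If $x=x'$, both tests have count $d+1$. Otherwise one of them has count $d$. So they pass exactly when $x=x'$. For opposite literals they pass exactly when $x\ne x'$.

Suppose that the instance has a satisfying assignment. By Lemma~\ref{lem_variable}, we can turn every gadget on, with $x$ equal to the truth value of its literal. All tests then pass, by the previous paragraph and Lemma~\ref{lem_clause}. By Lemma~\ref{lem_tests}, $G$ has an NTPNE.

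Conversely, suppose that $G$ has an NTPNE. Then the system has a solution that is not all-zero. By Lemma~\ref{lem_variable} some gadget is on, and by item 1 all of them are on. By item 2 the values of the nodes $x$ come from a single truth assignment. By Lemma~\ref{lem_clause}, this assignment makes exactly one literal true in each clause.

We next bound the degrees. A Battery node lies in at most five tests, and a node $h_i$ in at most four. A node $x$ or $\bar x$ lies in at most seven: two from its own gadget, two from item 2, and three from item 3. Each of these nodes has degree at most $d+1\leq t$ before the tests are realized, and gains at most $t$ neighbors per test. So its degree in $G$ is at most $8t$. Every test has at most $t+2$ nodes, so the nodes of the Force-0-Gadgets have degree at most $3t+2\le 8t$. This proves NP-completeness.

Finally, $G$ has $O(M)$ nodes, with a constant that depends only on $T$. Under ETH, 3SAT with $M$ clauses has no $2^{o(M)}$-time algorithm \cite{IPZ}. The same holds for ONE-IN-THREE 3SAT, by the standard reduction that replaces a clause $\ell_1\vee\ell_2\vee\ell_3$ with $(\neg\ell_1,p,q)$, $(q,\ell_2,q')$ and $(q',p',\neg\ell_3)$, where $p,q,p',q'$ are new variables. The lower bound on the running time follows.
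\end{proof}

\section{Hardness of Non-Strict Patterns}
\label{sec_nonstrict}
In this last section, agents may be indifferent between the two actions.

\begin{definition}
A \emph{non-strict BRP} is a function $T:\mathbb N\to\{0,1,*\}$. A node $v$ is stable if $T[s(N(v))]\in\{s(v),*\}$, and a PNE is an assignment under which all nodes are stable. The problem PNE($T$) asks whether a given graph has a PNE.
\end{definition}

If $T[0]\neq1$, the all-zero assignment is always a PNE. If $T[0]=1$, every PNE is non-trivial, and PNE($T$) is the equilibrium decision problem studied above.

\begin{theorem}
\label{thm_nonstrict}
Let $T$ be a non-strict BRP such that $T[c]=T[c+1]=0$ for some $c$. Then either every graph has a PNE, or PNE($T$) is NP-complete under many-one reductions on graphs of some bounded degree.
\end{theorem}

The idea is to turn an arbitrary graph without an equilibrium into a Force-0-Gadget. So fix a graph $H$ that has no PNE. Then $T[0]=1$. Let $T'$ be the strict pattern obtained from $T$ by replacing each $*$ with 0. A PNE for $T'$ is also a PNE for $T$, so $T'$ is irregular by Lemma~\ref{lem_easy}.

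From now on $a$, $d$ and $t$ are the indices of $T'$. In particular $a\geq1$, $T[a]\neq1$ and $T[a+1]=1$. In the definitions of gadgets and systems, stability refers to $T$. A test $X$ passes if $T'[s(X)]=0$, that is, if 0 is a best response to $s(X)$. Stable twins may now have different values, so we need a gadget with a single port.

\begin{lemma}
\label{lem_nonstrict}
The pattern $T$ has a Force-0-Gadget with one port.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{lem_triangle} uses only that $T[0]=T[a+1]=1$, that $T[1]=T[c]=T[c+1]=0$, and that 0 is a best response to $a$. So it applies unchanged if $T[1]=0$. Assume then that $T[1]\neq0$. The proof of Lemma~\ref{lem_guard} uses only that $T[0]=T[a+1]=1$ and that 0 is a best response to $a$. It therefore suffices to construct a Guard Gadget.

For $\mu:V(H)\to\mathbb N$, call an assignment $s$ to $H$ a \emph{$\mu$-equilibrium} if every node $v$ plays a best response to $s(N(v))+\mu(v)$. There is none for $\mu\equiv0$, and the all-zero assignment is one for $\mu\equiv c$. Among all $\mu$ that admit a $\mu$-equilibrium, choose one with the smallest sum, and fix a node $h$ with $\mu(h)\geq1$. Let $A\subseteq\{0,1\}$ be the non-empty set of values that $h$ takes in $\mu$-equilibria. Let $k\in\mathbb N$ be the smallest number such that
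\[T[k+\alpha]=0\qquad\text{for all }\alpha\in A.\]
It exists because $c$ has this property, and $k\geq1$ because $T[0]\ne0$ and $T[1]\neq0$.

The graph $R$ consists of a clique on $k$ nodes, one of which is $y$, and a separate copy of $H$ for each clique node. In each copy, $h$ is adjacent to its clique node and has $\mu(h)-1$ leaves, and every other node $v$ has $\mu(v)$ leaves. Join $y$ to a new node $z$.

Suppose that all nodes of $R$ are stable. A node $v$ in a copy of $H$ has exactly $\mu(v)$ neighbors outside that copy. Let $\mu'(v)\le\mu(v)$ be the number of them that are productive. The assignment to the copy is a $\mu'$-equilibrium, so $\mu'=\mu$ by minimality. Hence all clique nodes are 1, and every copy of $h$ has a value in $A$. The count of $y$ is thus $k-1+\alpha+z$ for some $\alpha\in A$. Since $y=1$ is stable and $T[k+\alpha]=0$, we get $z=0$.

Conversely, the minimality of $k$ gives some $\alpha\in A$ with $T[k-1+\alpha]\neq0$. Set $z=0$, and assign 1 to the clique and to all leaves. In each copy of $H$, use a $\mu$-equilibrium in which $h=\alpha$. The leaves are stable because $T[0]\neq0$ and $T[1]\neq0$, and the clique nodes are stable by the choice of $\alpha$. So $R$ is a Guard Gadget.
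\end{proof}

\begin{proof}(Theorem \ref{thm_nonstrict})
We follow Section~\ref{sec_hard}. With the one-port gadget of Lemma~\ref{lem_nonstrict}, the proof of Lemma~\ref{lem_tests} needs no statement about twins and remains valid. A Battery is a set of isolated nodes, all of which are 1 in every solution.

Only the Variable Gadget has to change. Let $p\geq1$ be the first index with $T[p]=0$. Take a Battery $g$ and a clique on the $p+1$ nodes $x,\bar x,h_1,\dots,h_{p-1}$. Add the test $dg+h_i$ for each $i$, and the test $dg+x+\bar x$. As $T'[d]=1$, every solution has all $h_i=1$ and $x+\bar x\geq1$. It cannot have $x=\bar x=1$, since these nodes would then have count $p$. So every solution is on. Conversely, set $g$ and all $h_i$ to 1, and choose any $x\neq\bar x$. The productive clique nodes have count $p-1$, the remaining one has count $p$, and all tests have count $d+1$. This is a solution, so Lemma~\ref{lem_variable} holds for the new gadget.

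Lemma~\ref{lem_clause} and the tests in the proof of Theorem~\ref{thm_main} involve only the pattern $T'$. The same reduction is therefore correct. All gadgets depend only on $T$ and on the fixed graph $H$, so it runs in polynomial time and produces graphs of bounded degree.
\end{proof}

When $T$ begins with $1,0$, we can also tell the two alternatives apart.

\begin{corollary}
Let $T$ be a non-strict BRP that begins with $1,0$ and has two consecutive 0's. If $T[q]=1$ for some $q>0$, then PNE($T$) is NP-hard. Otherwise, every graph has a PNE.
\end{corollary}

\begin{proof}
If there is no such $q$, every maximal independent set is a PNE. Otherwise, let $a+1$ be the smallest such $q$. The construction of Lemma~\ref{lem_triangle} then gives a Force-0-Gadget with one port. Taken as a graph on its own, it has no PNE, since by (F2) its port would be unproductive with count 0. Now Theorem~\ref{thm_nonstrict} applies.
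\end{proof}

\end{document}
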